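\documentclass[a4paper,11pt,reqno]{article}
\usepackage[margin=2.65cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{\mathrm{d}}
\DeclareMathOperator{\osc}{osc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{question}{Question}

\title{Liftable Poisson homeomorphisms, normal derivatives,\\ and symplectic groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
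We study which homeomorphisms between Poisson manifolds lift to symplectic homeomorphisms of symplectic realizations, a problem going back to M\u{a}rcu\c{t}. First, we prove that lifting forces differentiability: a liftable homeomorphism has a derivative normal to the symplectic leaf at every point, regular or singular. This derivative varies continuously and is dual to an isomorphism of isotropy Lie algebras. In particular, a homeomorphism of manifolds lifts to a symplectic homeomorphism of their cotangent bundles if and only if it is a $C^1$-diffeomorphism. Second, we give a necessary and sufficient condition for a leafwise $C^1$ map of regular Poisson manifolds to lift locally. Finally, we show that liftable homeomorphisms satisfy Lie's second theorem and preserve integrability. The singular case rests on a construction of Lagrangian discs of uniform size over symplectic leaves that collapse to a point.
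\end{abstract}

\tableofcontents

\section{Introduction}

\paragraph{Rigidity and regularity.}
The best known rigidity theorems for symplectic homeomorphisms take some smoothness as a hypothesis. By the theorem of Eliashberg and Gromov, a symplectic homeomorphism that happens to be smooth preserves the symplectic form. Humili\`ere, Leclercq and Seyfaddini \cite{HLS}, extending work of Opshtein \cite{Op}, proved that if the image of a coisotropic submanifold happens to be smooth, then it is coisotropic and the characteristic leaves correspond. Neither theorem provides a derivative of the map itself, and in general there is none. An area-preserving homeomorphism of the plane can preserve a line and induce any increasing homeomorphism on it.

\paragraph{The lifting problem.}
Joksimovi\'c \cite{Jo} extended the Eliashberg--Gromov theorem to Poisson manifolds and introduced Poisson homeomorphisms, the uniform limits of Poisson diffeomorphisms. Every Poisson manifold is a quotient of a symplectic one by a Poisson submersion, called a symplectic realization. Poisson diffeomorphisms lift to the canonical realization, the symplectic groupoid, whenever it exists. The following question is recorded in \cite[Question 3]{Jo}.

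\begin{question}[M\u{a}rcu\c{t}]
Does a Poisson homeomorphism of an integrable Poisson manifold lift to a symplectic homeomorphism of its symplectic groupoid?
\end{question}

Cardona and Gironella \cite{CG} answered it in the negative. On every Poisson manifold that is not almost everywhere non-degenerate, they constructed a Poisson homeomorphism that lifts to no realization. Their obstructions are the rigidity of characteristic leaves and, for the zero Poisson structure, a volume estimate for the map $z\mapsto\sqrt[3]{z}$. They also constructed families of liftable homeomorphisms. This leaves the problem of deciding which homeomorphisms lift, and what a lift remembers.

\paragraph{Scope of this work.}
We show that the lifting problem is a problem of differentiability. A symplectic homeomorphism that preserves the fibres of a realization is forced to have derivatives, although no regularity is assumed of it or of the map it covers. We work with the following local notion (compare \cite[Remark 7.3]{CG}).

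\begin{definition}
Let $\varphi\colon(M,\Pi)\to(M',\Pi')$ be a homeomorphism between Poisson manifolds. A \textbf{local lift} of $\varphi$ consists of Poisson submersions $\mu\colon W\to M$ and $\mu'\colon W'\to M'$ from symplectic manifolds, not necessarily surjective, and a local symplectic homeomorphism $\Phi\colon W\to W'$ with $\mu'\circ\Phi=\varphi\circ\mu$. We say that $\varphi$ is \textbf{liftable at $p$} if it has a local lift with $p\in\mu(W)$, and \textbf{locally liftable} if this holds at every point.
\end{definition}

The realizations are arbitrary, and $\varphi$ is not assumed to be a Poisson homeomorphism. All liftable maps in the sense of \cite{CG} are locally liftable.

\paragraph{I. Liftable homeomorphisms are differentiable normally to the leaves.}
Let $\nu_p$ be the normal space at $p$ to the symplectic leaf through $p$. Its dual is the isotropy Lie algebra $\g_p=\ker\Pi_p^\sharp$. Suppose that $\varphi$ maps a plaque $L$ of the leaf through $p$ onto a plaque $L'$ through $p'=\varphi(p)$. Write $L=\{z=0\}$ and $L'=\{z'=0\}$ for submersions $z$ and $z'$, and use their differentials as coordinates on $\nu_p$ and $\nu_{p'}$. A linear map $N_p\colon\nu_p\to\nu_{p'}$ is the \textbf{normal derivative} of $\varphi$ at $p$ if
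\[
z'(\varphi(q))=N_p\,z(q)+o(|z(q)|)\qquad\text{as } q\to p .
\]
This does not depend on the choice of $z$ and $z'$. At a zero of $\Pi$, it is the usual derivative.

\begin{theorem}\label{thm:main1}
A locally liftable homeomorphism $\varphi\colon(M,\Pi)\to(M',\Pi')$ maps symplectic leaves onto symplectic leaves and has an invertible normal derivative $N_p$ at every point. The maps
\[
B_p=(N_p^{-1})^*\colon\g_p\longrightarrow\g_{\varphi(p)}
\]
are isomorphisms of Lie algebras, and together they form a homeomorphism from $\ker\Pi^\sharp\subset T^*M$ to $\ker\Pi'^\sharp\subset T^*M'$.
\end{theorem}

Nothing is assumed about the singularities of $\Pi$. The regularity is sharp: on the product of a symplectic manifold and a zero Poisson manifold, the product of any symplectic homeomorphism with any $C^1$-diffeomorphism is locally liftable.

The closest earlier result we know is two-dimensional. Arnaud and Zavidovique \cite{AZ} showed that a foliation of the annulus by graphs which is straightened by an exact symplectic homeomorphism has a $C^1$ generating function. In that dimension, preservation of area is enough. Our proof uses graph selectors to compare the action along Lagrangian submanifolds before and after applying the lift. This controls $\varphi$ at a point $q$ only if there is a Lagrangian disc lying over the leaf of $q$, and the size of the disc must stay fixed as $q$ approaches a singular point. Meanwhile the leaves collapse, possibly at many different rates. Proposition~\ref{prop:discs} constructs such discs by alternately rescaling and splitting the Poisson structure.

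\paragraph{II. Criteria for lifting.}
For the zero Poisson structure, the symplectic groupoid is the cotangent bundle, and the lifting problem has a complete answer.

\begin{corollary}\label{cor:zero}
For a homeomorphism $\varphi\colon M\to M'$ between manifolds with the zero Poisson structure, the following are equivalent:
\begin{enumerate}
\item $\varphi$ is locally liftable;
\item $\varphi$ lifts to a symplectic homeomorphism $T^*M\to T^*M'$;
\item $\varphi$ is a $C^1$-diffeomorphism.
\end{enumerate}
\end{corollary}

Thus the cotangent bundle with its fibration determines the smooth structure of the base, even up to symplectic homeomorphism. A symplectic homeomorphism between Lagrangian torus fibrations likewise preserves the integral affine structure (Corollary~\ref{cor:affine}).

In positive rank there is a second condition. Take split coordinates $(x,y,z)$ on regular Poisson manifolds, so that $\Pi=\sum\partial_{x_i}\wedge\partial_{y_i}$, and consider a homeomorphism
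\begin{equation}\label{eq:split}
\varphi(x,y,z)=\big(\psi_z(x,y),h(z)\big).
\end{equation}
Call it \textbf{leafwise $C^1$-symplectic} if each $\psi_z$ is a $C^1$ symplectic map whose derivative is continuous in $(x,y,z)$. Near a given point, after a linear symplectic change of the target coordinates, $\psi_z(x,y)=(x',y')$ has a generating function:
\[
y=\partial_xS(x,y',z),\qquad x'=\partial_{y'}S(x,y',z).
\]
We normalize it by $S(x_0,y_0',z)=0$, where $x_0,y_0'$ correspond to the given point. A priori $S$ is only continuous in $z$.

\begin{theorem}\label{thm:main2}
A leafwise $C^1$-symplectic homeomorphism \eqref{eq:split} is liftable at a point if and only if, near that point, $h$ is a $C^1$-diffeomorphism and $S$ is of class $C^1$.
\end{theorem}

Sufficiency follows by smoothing a $C^1$ generating function, a device also used in \cite{AX,AZ,HLS}. The new statement is necessity. We do not obtain a converse to Theorem~\ref{thm:main1} at singular points, or a criterion for maps that are not differentiable along the leaves.

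\paragraph{III. Lie's second theorem.}
The definition of a lift requires no compatibility with groupoid multiplication, see \cite[Remark 7.2]{CG}. Nevertheless, every lift determines a groupoid isomorphism. Let $\Sigma(M)$ be the Poisson homotopy groupoid. It is always a topological groupoid, and it is the canonical symplectic groupoid when $M$ is integrable.

\begin{theorem}\label{thm:main3}
A locally liftable homeomorphism $\varphi\colon(M,\Pi)\to(M',\Pi')$ induces a canonical isomorphism of topological groupoids $\Sigma(\varphi)\colon\Sigma(M)\to\Sigma(M')$ covering $\varphi$. Moreover:
\begin{enumerate}
\item $M$ is integrable if and only if $M'$ is.
\item In that case, every local symplectic homeomorphism $\Phi\colon\Sigma(M)\to\Sigma(M')$ that lifts $\varphi$ along the target maps satisfies $\Phi(g_1g_2)=\Sigma(\varphi)(g_1)\,\Phi(g_2)$ for all composable $g_1,g_2$.
\end{enumerate}
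\end{theorem}

In contrast, local Poisson homeomorphisms need not preserve integrability (Example~\ref{ex:integrability}).

\paragraph{Organisation of the paper.}
Section~\ref{sec:prel} collects the background, including the two results from symplectic topology that we use. Section~\ref{sec:lifts} describes the structure preserved by a lift. Section~\ref{sec:discs} constructs the Lagrangian discs. Theorems~\ref{thm:main1}, \ref{thm:main2} and \ref{thm:main3} are proved in Sections~\ref{sec:diff}, \ref{sec:regular} and \ref{sec:groupoid}, respectively.

\section{Preliminaries}\label{sec:prel}

We write $X_f=\{f,\cdot\}=\Pi^\sharp(\d f)$, and $\phi_f^t$ for its flow. Base coordinates $\zeta$ and momenta $\xi$ on a cotangent bundle satisfy $\{\zeta_i,\xi_j\}=\delta_{ij}$, so that the flow of a function $u(\zeta)$ is $\xi\mapsto\xi+t\,\d u(\zeta)$. Objects attached to the target of $\varphi$ carry a prime.

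\subsection{Symplectic homeomorphisms and graph selectors}

A \textbf{local symplectic homeomorphism} is a homeomorphism which, near each point, is a uniform limit of symplectic embeddings. Inverses, compositions and products of such maps are of the same kind, see \cite{BO}.

\begin{theorem}[{\cite[Theorem 1 and Remark 10]{HLS}}]\label{thm:HLS}
If a local symplectic homeomorphism maps a coisotropic submanifold onto a smooth submanifold, then the latter is coisotropic, and characteristic leaves are mapped to characteristic leaves.
\end{theorem}

Recall that a continuous path contained in a leaf of a regular foliation is continuous for the leaf topology. Hence the leaves in Theorem~\ref{thm:HLS} are mapped homeomorphically.

The second result is due to Sikorav, Chaperon \cite{Ch} and Oh \cite{Oh97}. See \cite[Section 3]{Oh12} for this formulation. We identify a manifold with the zero section of its cotangent bundle.

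\begin{theorem}\label{thm:selector}
Let $Q$ be a closed connected manifold. To each $H\in C_c^\infty(T^*Q)$ one can assign a Lipschitz function $\sigma_H\colon Q\to\R$ such that $\d\sigma_H\in\phi_H^1(Q)$ almost everywhere and $\|\sigma_H-\sigma_K\|_\infty\le\osc(H-K)$.
\end{theorem}

The next lemma says that the Hamilton--Jacobi equation holds to first order in time after conjugation by a symplectic homeomorphism.

\begin{lemma}\label{lem:HJ}
Let $Q$ be a torus and $\cR\subset T^*Q$ an open set. Let $\Theta\colon\cR\to W$ be a homeomorphism onto an open subset of a symplectic manifold which is a limit of symplectic embeddings, uniformly on compact sets. Let $F_k$ be smooth functions supported in a fixed compact subset of $\Theta(\cR)$ and converging uniformly to $F$, and let $0\ne\delta_k\to0$. Set
\[
\Lambda_k=\big(\Theta^{-1}\circ\phi_{F_k}^{\delta_k}\circ\Theta\big)(Q),
\]
where the map is extended by the identity outside $\cR$. Then, for any neighborhoods $\cN_k$ of $\Lambda_k$, there are Lipschitz functions $\sigma_k\colon Q\to\R$ with $\d\sigma_k\in\cN_k$ almost everywhere, such that $\sigma_k/\delta_k$ converges uniformly to $(F\circ\Theta)|_Q$, extended by zero.
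\end{lemma}

\begin{proof}
Let $\Theta_j\to\Theta$ be symplectic embeddings. By a degree argument, each compact subset of $\Theta(\cR)$ lies in $\Theta_j(\cR)$ for large $j$, and $\Theta_j^{-1}\to\Theta^{-1}$ uniformly on it. So for large $j$ the functions $F_k\circ\Theta_j$ are supported in a fixed compact subset of $\cR$. Their flows $\Theta_j^{-1}\phi^t_{F_k}\Theta_j$ converge uniformly to $\Theta^{-1}\phi^t_{F_k}\Theta$ as $j\to\infty$. Choose $j(k)\to\infty$ so that $H_k=F_k\circ\Theta_{j(k)}$ satisfies $\phi_{H_k}^{\delta_k}(Q)\subset\cN_k$, and put $\sigma_k=\sigma_{\delta_kH_k}$. Note that $H_k\to H:=F\circ\Theta$ uniformly.

Let $G\in C_c^\infty(T^*Q)$. For small $\delta$, the Lagrangian $\phi_G^\delta(Q)$ is the graph of a $1$-form $\delta\,\d(G|_Q)+O(\delta^2)$. Hence $\osc(\sigma_{\delta G}-\delta G|_Q)=O(\delta^2)$, and Theorem~\ref{thm:selector} gives
\[
\limsup_k\ \osc\big(\sigma_k/\delta_k-H|_Q\big)\le3\osc(H-G).
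\]
The right-hand side can be made arbitrarily small. It remains to add suitable constants to the $\sigma_k$.
\end{proof}

\subsection{Symplectic realizations}

We refer to \cite{CFM} for the following facts. From now on, a \textbf{realization} is any Poisson submersion $\mu\colon(W,\omega)\to(M,\Pi)$ from a symplectic manifold. It defines injective linear maps
\[
\rho_w\colon T^*_{\mu(w)}M\to T_wW,\qquad \rho_w(\d f)=X_{f\circ\mu}(w),\qquad \d\mu\circ\rho_w=\Pi^\sharp .
\]
Their images form a regular foliation $\cO=(\ker\d\mu)^\omega$, the \textbf{orbit foliation}. Each $\alpha\in\g_p$ defines a vector field $\rho(\alpha)$ tangent to $\mu^{-1}(p)$, and $\alpha\mapsto\rho(\alpha)$ is a homomorphism of Lie algebras.

A \textbf{cotangent path} is a path $a$ in $T^*M$ whose base path $\gamma$ satisfies $\dot\gamma=\Pi^\sharp(a)$. Its length, measured in a chart, is $\int|a|$. A \textbf{development} of $a$ is a path $c$ in $W$ over $\gamma$ with $\dot c=\rho_c(a)$. Short cotangent paths can be developed, and every smooth path in a leaf of $\cO$ is the development of a unique cotangent path.

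Suppose that $z$ cuts out a plaque of the symplectic leaf through $p$. Hamiltonian vector fields are tangent to this plaque, so $\{f,z\}=O(|z|)$ for every smooth $f$. By Gronwall's inequality, every cotangent path of length $\eta\le1$ near $p$ satisfies
\begin{equation}\label{eq:gronwall}
|z(\gamma(1))-z(\gamma(0))|\le C\eta\,|z(\gamma(0))| .
\end{equation}

We need Weinstein's local splitting \cite{We} for a sequence of realizations. Convergence of smooth objects will mean $C^\infty$-convergence on a fixed neighborhood of the base point, which we shrink as needed.

\begin{lemma}\label{lem:splitting}
Let $\mu_k\colon(W,\omega_k)\to(M,\Pi_k)$ be realizations with $\mu_k(w)=p$, converging to a realization $\mu\colon(W,\omega)\to(M,\Pi)$. Let $2n$ be the rank of $\Pi$ at $p$, and $d=\dim M-2n$. There are convergent sequences of coordinates $(x,y,z)\in\R^n\times\R^n\times\R^d$ centered at $p$, and of Darboux coordinates $(v,\zeta,\xi)\in\R^{2l}\times T^*\R^d$ centered at $w$, such that $(x,y)\circ\mu_k$ are $2n$ of the coordinates $v$ and
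\[
\Pi_k=\sum_i\partial_{x_i}\wedge\partial_{y_i}+\pi_k(z),\qquad z\circ\mu_k=\tau_k(\zeta,\xi).
\]
Here $\tau_k$ is a realization of $\pi_k$, and its limit $\tau$ satisfies $\tau^{-1}(0)=\{\xi=0\}$.
\end{lemma}

\begin{proof}
If $\Pi(p)\ne0$, take functions $f,g$ vanishing at $p$ with $\{f,g\}(p)\ne0$. Let $g_k$ be the time along the $\Pi_k$-Hamiltonian flow of $f$, measured from $\{g=0\}$, so that $\{f,g_k\}=1$. The commuting flows of $f$ and $g_k$ split $M$ as the product of $\R^2$ and $\{f=g_k=0\}$. The flows of their pullbacks split $W$ in the same way, and $\mu_k$ becomes the product of the identity of $\R^2$ with a realization. Repeat this until the limit Poisson structure vanishes at the base point.

The central fibre of the limit is now coisotropic. If it is not Lagrangian, there are two functions constant along $\cO$ whose bracket is nonzero at $w$, because the Hamiltonian vector fields of such functions span $\ker\d\mu$. They are limits of functions constant along the orbit foliations $\cO_k$. The preceding construction, applied to these, again produces functions constant along $\cO_k$. It therefore splits off a factor $\R^2$ of $W$ on which $\mu_k$ does not depend. Repeat this until the central fibre of the limit is Lagrangian.

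Finally, take Darboux coordinates for the limit in which this fibre is $\{\xi=0\}$, and correct them for $\omega_k$ by Moser's method. Each step uses only flows and the implicit function theorem, so all the coordinates converge.
\end{proof}

\section{The structure preserved by a lift}\label{sec:lifts}

We first apply Theorem~\ref{thm:HLS} to a product of two lifts. Products were used in a similar way by Usher \cite{Us} to study characteristic foliations.

\begin{lemma}\label{lem:pair}
Let $\Phi_i\colon W_i\to W_i'$, $i=1,2$, be local lifts of $\varphi$. The fibre product $W_1\times_MW_2$ is coisotropic in $W_1\times\overline{W_2}$, and its characteristic distribution consists of the vectors $(\rho(\alpha),\rho(\alpha))$, $\alpha\in T^*M$. The map $\Phi_1\times\Phi_2$ sends its characteristic leaves onto those of $W_1'\times_{M'}W_2'$.
\end{lemma}

\begin{proof}
The fibre product is cut out locally by functions $f\circ\mu_1-f\circ\mu_2$. Their Hamiltonian vector fields in $W_1\times\overline{W_2}$ are $(\rho(\d f),\rho(\d f))$, which are tangent to it. This proves the first assertion. Since $\varphi$ is injective, $\Phi_1\times\Phi_2$ maps one fibre product onto the other, and Theorem~\ref{thm:HLS} applies.
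\end{proof}

Fix a local lift $\Phi$ and a point $w\in W$. Put $p=\mu(w)$, $w'=\Phi(w)$ and $p'=\varphi(p)$. The map $\mu$ has constant rank on a small plaque $O$ of $\cO$ through $w$, and maps it onto a plaque $L$ of the symplectic leaf through $p$. Hence
\[
P=O\cap\mu^{-1}(p)
\]
is a submanifold, framed by the vector fields $\rho(\alpha)$ with $\alpha\in\g_p$. Define $O',L',P'$ in the same way.

\begin{proposition}\label{prop:group}
The map $\Phi$ sends leaves of $\cO$ onto leaves of $\cO'$. As germs, $\varphi(L)=L'$ and $\Phi(P)=P'$. The restriction $\Phi|_P$ is a smooth diffeomorphism near $w$, and there is an isomorphism of Lie algebras $B_w\colon\g_p\to\g_{p'}$ such that
\[
\d(\Phi|_P)_w\circ\rho_w=\rho_{w'}\circ B_w .
\]
\end{proposition}

\begin{proof}
The characteristic leaf of $W\times_MW$ through $(w,w)$ is the diagonal of the leaf of $\cO$ through $w$. So Lemma~\ref{lem:pair} gives the first statement. The equalities of germs follow from $\mu'\circ\Phi=\varphi\circ\mu$.

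Identify $(P,w)$ with a neighborhood of the identity in a Lie group with Lie algebra $\g_p$, so that the $\rho(\alpha)$ become the left-invariant vector fields. Do the same for $(P',w')$. For $g$ near the identity, the submanifold $\{(k,gk)\}\subset P\times P$, with $k$ near the identity, is tangent to the vectors $(\rho(\alpha),\rho(\alpha))$. It therefore lies in one characteristic leaf. By Lemma~\ref{lem:pair}, its image lies in the part over $p'$ of a characteristic leaf of $W'\times_{M'}W'$. That part is a submanifold tangent to the vectors $(\rho(\alpha'),\rho(\alpha'))$ with $\alpha'\in\g_{p'}$. Along it, the map $(k_1,k_2)\mapsto k_2k_1^{-1}$ is locally constant. Consequently
\[
\Phi(gk)\,\Phi(k)^{-1}=\Phi(g).
\]
Thus $\Phi|_P$ is a continuous local homomorphism of Lie groups, and so it is smooth. The same holds for its inverse.
\end{proof}

\section{Lagrangian discs over collapsing leaves}\label{sec:discs}

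This section belongs to smooth Poisson geometry. A fibre of a realization near a Lagrangian fibre is usually not Lagrangian. We show that it can be deformed into a Lagrangian disc of fixed size, while its image in the base moves only along cotangent paths of bounded speed.

\begin{proposition}\label{prop:discs}
Let $\tau_k$ be realizations of Poisson structures $\pi_k$ near $0\in\R^d$, defined near the origin of the standard $T^*\R^d$, with $\tau_k(0)=0$. Assume that they converge to a realization $\tau$ with $\tau^{-1}(0)=\{\xi=0\}$. After passing to a subsequence, there are a ball $U\subset\R^d$ centered at $0$ and functions $u_k\to0$ in $C^\infty(U)$, with $\d u_k(0)=0$, such that the maps $\gamma_k(\zeta)=\tau_k(\zeta,\d u_k(\zeta))$ satisfy
\begin{equation}\label{eq:bounded}
\partial_{\zeta_j}\gamma_k=\pi_k^\sharp(a_{k,j}),\qquad j=1,\dots,d,
\end{equation}
for smooth covector fields $a_{k,j}$ along $\gamma_k$ that are bounded independently of $k$.
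\end{proposition}

\begin{proof}
We argue by induction on $d$, the case $d=0$ being empty. Since $\tau^{-1}(0)$ is Lagrangian, the limit Poisson structure vanishes at $0$. Hence $\lambda_k=|\pi_k(0)|\to0$.

\smallskip
\textbf{Step 1: the fibres are almost Lagrangian.}
The fibre $\tau_k^{-1}(0)$ is the graph of a $1$-form $\theta_k\to0$, with $\theta_k(0)=0$. In the coordinates $(\zeta,\tau_k)$, the Poisson matrix of $T^*\R^d$ and its inverse are
\[
\begin{pmatrix}0&E_k\\-E_k^{T}&\pi_k\end{pmatrix},
\qquad
\begin{pmatrix}E_k^{-T}\pi_kE_k^{-1}&-E_k^{-T}\\E_k^{-1}&0\end{pmatrix},
\]
where the matrices $E_k=(\{\zeta_i,\tau_{k,j}\})$ converge to an invertible one. The upper left block of the inverse describes the symplectic form on the fibres. So, up to sign, $\d\theta_k$ has matrix $E_k^{-T}\pi_k(0)E_k^{-1}$, which is $O(\lambda_k)$ with all its derivatives. The radial homotopy formula gives
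\[
\theta_k=\d f_k+\lambda_k\beta_k,
\]
where $f_k\to0$, the forms $\beta_k$ are bounded in $C^\infty$, and $\d f_k(0)=\beta_k(0)=0$. If $\lambda_k=0$ for infinitely many $k$, take $u_k=f_k$, so that $\gamma_k=0$. We may thus assume that $\lambda_k>0$.

\smallskip
\textbf{Step 2: rescaling.}
Define
\[
\hat\tau_k(\zeta,\xi)=\lambda_k^{-1}\,\tau_k(\zeta,\d f_k(\zeta)+\lambda_k\xi),\qquad
\hat\pi_k(z)=\lambda_k^{-1}\,\pi_k(\lambda_kz).
\]
The substitution in the first formula multiplies the symplectic form by $\lambda_k$, so $\hat\tau_k$ is a realization of $\hat\pi_k$. Write $\tau_k=D_k(\zeta,\xi)(\xi-\theta_k(\zeta))$, where the matrices $D_k$ converge to an invertible matrix $D$. Then
\[
\hat\tau_k=D_k(\zeta,\d f_k+\lambda_k\xi)\,(\xi-\beta_k(\zeta)).
\]
Along a subsequence, $\beta_k\to\beta$ and $\hat\pi_k\to\hat\pi$, and $\hat\tau_k$ converges to the realization $\hat\tau=D(\zeta,0)(\xi-\beta(\zeta))$ of $\hat\pi$. We note two properties of this limit. First, $|\hat\pi(0)|=1$. Second, $\ker\d\hat\tau$ is transverse at the origin to the vertical Lagrangian subspace $V=\{\d\zeta=0\}$.

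\smallskip
\textbf{Step 3: splitting.}
Apply Lemma~\ref{lem:splitting} to $\hat\tau_k$. We obtain coordinates $(v,\zeta^0,\xi^0)\in\R^{2l}\times T^*\R^{d_0}$ and transverse realizations $\tau_k^0$. Here $d_0<d$, because $\hat\pi(0)\ne0$. The induction hypothesis provides functions $u_k^0$ for $\tau_k^0$. For a Lagrangian subspace $\ell\subset\R^{2l}$, the Lagrangians
\[
\hat\Lambda_k=\ell\times\operatorname{graph}(\d u_k^0)
\]
pass through the origin and converge to $\hat\Lambda=\ell\times\{\xi^0=0\}$. The map $\d\hat\tau_k$ sends each coordinate vector field of $\hat\Lambda_k$ to the image under $\hat\pi_k^\sharp$ of a smooth covector field, bounded independently of $k$. This holds in the symplectic factor by non-degeneracy, and in the transverse factor by induction. The property is preserved by convergent changes of coordinates.

We choose $\ell$ so that $\hat\Lambda$ is transverse to $V$. The isotropic subspace $I=0\oplus\{\xi^0=0\}$ of the tangent space at the origin lies in $\ker\d\hat\tau$, so $I\cap V=0$. Hence $V\cap I^\omega$ projects injectively onto a Lagrangian subspace of $I^\omega/I=\R^{2l}$. Any $\ell$ transverse to that subspace will do.

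In the original coordinates, $\hat\Lambda_k$ is then the graph of $\d\hat u_k$ over a fixed ball, where $\hat u_k$ converges and $\d\hat u_k(0)=0$. The maps $\hat\gamma_k=\hat\tau_k(\zeta,\d\hat u_k)$ satisfy \eqref{eq:bounded} for $\hat\pi_k$. Put $u_k=f_k+\lambda_k\hat u_k$. Then $u_k\to0$ and $\gamma_k=\lambda_k\hat\gamma_k$. Since $\pi_k(\gamma_k)=\lambda_k\hat\pi_k(\hat\gamma_k)$, equation \eqref{eq:bounded} holds for $\pi_k$ with the same covector fields.
\end{proof}

\section{Differentiability of liftable homeomorphisms}\label{sec:diff}

\subsection{Existence of the normal derivative}

Fix a local lift $\Phi$ and points $w,w',p,p'$ as in Section~\ref{sec:lifts}. We shrink $W$ so that $\Theta=\Phi^{-1}$ is a uniform limit of symplectic embeddings. Apply Lemma~\ref{lem:splitting} to the constant sequences $\mu$ and $\mu'$. In the resulting coordinates,
\[
L=\{z=0\},\qquad\mu^{-1}(L)=\{\xi=0\},\qquad P=\{v=0,\ \xi=0\},
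\]
and likewise for the primed objects. By Proposition~\ref{prop:group}, $\Phi$ maps $\{\xi=0\}$ to $\{\xi'=0\}$ and is smooth on $P$.

We make two normalizations. After a linear change of $\zeta'$, with the dual change of $\xi'$, we have $\zeta'\circ\Phi=\zeta+O(|\zeta|^2)$ on $P$. After linear changes of $z$ and $z'$, we have
\begin{equation}\label{eq:D}
z\circ\mu=\tau(\zeta,\xi)=D(\zeta,\xi)\,\xi,\qquad z'\circ\mu'=D'(\zeta',\xi')\,\xi',\qquad D(0)=D'(0)=\mathrm{Id}.
\end{equation}
Then $\rho_w(\d z_i)=-\partial_{\zeta_i}$ and $\rho_{w'}(\d z'_i)=-\partial_{\zeta'_i}$, so $B_w(\d z_i)=\d z_i'$. The following statement therefore says that the normal derivative at $p$ exists and equals $(B_w^{-1})^*$.

\begin{proposition}\label{prop:derivative}
We have $z'(\varphi(q))=z(q)+o(|z(q)|)$ as $q\to p$.
\end{proposition}

We first show that $z'\circ\varphi$ varies slowly along the leaves, relative to its own size.

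\begin{lemma}\label{lem:slow}
For every $\eps>0$ there is $\eta>0$ with the following property. If $q_0$ is within distance $\eta$ of $p$, and is joined to $q_1$ by a cotangent path of length at most $\eta$, then
\[
|z'(\varphi(q_1))-z'(\varphi(q_0))|\le\eps\,|z'(\varphi(q_0))| .
\]
\end{lemma}

\begin{proof}
The path has a development that stays within distance $C\eta$ of $w$. Its image under $\Phi$ is a continuous path in a leaf of $\cO'$, arbitrarily close to $w'$ when $\eta$ is small. In a fixed foliation box around $w'$, this image lies in a single plaque. The straight segment joining its endpoints in that plaque is the development of a short cotangent path from $\varphi(q_0)$ to $\varphi(q_1)$. Now apply \eqref{eq:gronwall} in $M'$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:derivative}]
Let $q_k\to p$ with $z_k=z(q_k)\ne0$. Put
\[
z_k'=z'(\varphi(q_k)),\qquad\delta_k=|z_k|+|z_k'|,
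\]
and pass to a subsequence so that $z_k/\delta_k\to b$ and $z_k'/\delta_k\to b'$. It suffices to show that $b=b'$ for all such sequences. Indeed, this gives $z'\circ\varphi-z=o(|z|+|z'\circ\varphi|)$, which is equivalent to the claim. Below, $C$ denotes constants independent of $k$ and of the parameters $\eps$ and $r$.

\smallskip
\textbf{Step 1: Lagrangians over the leaves of $q_k$.}
Let $\xi_k\to0$ solve $\tau(0,\xi_k)=z_k$. Apply Proposition~\ref{prop:discs} to $\tau(\zeta,\xi+\xi_k)-z_k$, and add $\langle\xi_k,\zeta\rangle$ to the resulting functions. We get functions $u_k\to0$ on a fixed ball $U$, normalized by $u_k(0)=0$, such that the point $\gamma_k(\zeta)=\tau(\zeta,\d u_k(\zeta))$ is joined to $z_k$ by a cotangent path of length at most $C|\zeta|$. By \eqref{eq:gronwall},
\[
|\gamma_k(\zeta)-z_k|\le C|\zeta|\,\delta_k .
\]
By \eqref{eq:D}, it follows that $|\d u_k(\zeta)/\delta_k-b|\le C|\zeta|+o(1)$, uniformly on $U$. So the functions $u_k/\delta_k$ are bounded in $C^1$, and a subsequence converges uniformly to a function $u$ with
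\begin{equation}\label{eq:u}
|u(\zeta)-\langle b,\zeta\rangle|\le C|\zeta|^2 .
\end{equation}

\textbf{Step 2: their images.}
Fix $\eps>0$, and let $0<r<\eps$ be small. For $|v|,|\zeta|\le2r$, the point $\mu(v,\zeta,\d u_k(\zeta))$ is joined to $q_k$ by a cotangent path of length at most $Cr+o(1)$. Lemma~\ref{lem:slow} and \eqref{eq:D} show that, if $r$ is small enough, then for all large $k$
\begin{equation}\label{eq:image}
\Big|\,\delta_k^{-1}\,\xi'\big(\Phi(v,\zeta,\d u_k(\zeta))\big)-b'\Big|\le\eps\qquad\text{whenever }|v|,|\zeta|\le2r .
\end{equation}

\textbf{Step 3: comparison of actions.}
Let $T$ be a product of small circles in the $v'$-space, that is, a Lagrangian torus (a point, if this space is trivial). Set
\[
Z=\{v'\in T,\ |\zeta'|\le r,\ \xi'=0\}.
\]
We have $\Theta(Z)\subset\{\xi=0\}$. On $P'$ we have $v\circ\Theta=0$ and $\zeta\circ\Theta=\zeta'+O(|\zeta'|^2)$. By continuity, we can take $T$ so close to the origin that
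\begin{equation}\label{eq:Z}
|v\circ\Theta|\le r,\qquad|\zeta\circ\Theta-\zeta'|\le Cr^2\le r\qquad\text{on }Z .
\end{equation}
Use action--angle coordinates near $T$, and embed the ball $\{|\zeta'|<2r\}$ in a flat torus $\mathbb{T}^d$. This identifies a neighborhood $\cR$ of $Z$ with an open subset of $T^*Q$, where $Q=T\times\mathbb{T}^d$. The set $Z$ lies in the zero section, and $\xi'$ is the momentum conjugate to $\zeta'$.

Let $\chi$ be a smooth function with compact support in $\Theta(\cR)$, equal to $1$ near $\Theta(Z)$. The functions $F_k=\chi\,u_k(\zeta)/\delta_k$ converge uniformly to $F=\chi\,u(\zeta)$ and are bounded in $C^1$. Hence $\phi_{F_k}^{\delta_k}$ and its conjugate by $\Theta$ converge uniformly to the identity. For large $k$, the map $\phi_{F_k}^{\delta_k}$ is given on $\Theta(Z)$ by
\[
(v,\zeta,0)\longmapsto(v,\zeta,\d u_k(\zeta)).
\]
Moreover, in the notation of Lemma~\ref{lem:HJ}, every point of $\Lambda_k$ with $|\zeta'|\le r/2$ is the image of a point of $Z$. By \eqref{eq:image} and \eqref{eq:Z}, $\Lambda_k$ is therefore contained in the open set
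\[
\cN_k=\{|\xi'/\delta_k-b'|<2\eps\}\ \cup\ \big(T^*Q\setminus\{|\zeta'|\le r/2\}\big).
\]
Lemma~\ref{lem:HJ} gives Lipschitz functions $\sigma_k$ such that $\sigma_k/\delta_k\to F\circ\Theta$ uniformly on $Q$ and
\[
|\partial_{\zeta'}\sigma_k/\delta_k-b'|\le2\eps\qquad\text{almost everywhere on }T\times\{|\zeta'|\le r/2\}.
\]
Thus $\sigma_k/\delta_k-\langle b',\zeta'\rangle$ is $2\eps$-Lipschitz in $\zeta'$ on this set, and so is its limit $F\circ\Theta-\langle b',\zeta'\rangle$. On the other hand, \eqref{eq:u} and \eqref{eq:Z} give $|F\circ\Theta-\langle b,\zeta'\rangle|\le Cr^2$ on $Z$. Comparing the values at $\zeta'=0$ and at $|\zeta'|=r/2$, we find
\[
|b-b'|\le2\eps+Cr\le C\eps .
\]
Since $\eps$ is arbitrary, $b=b'$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main1}}

By Proposition~\ref{prop:group}, $\varphi$ and $\varphi^{-1}$ map plaques to plaques, hence leaves onto leaves. By Proposition~\ref{prop:derivative}, $N_p$ exists, and $B_p=(N_p^{-1})^*$ equals the Lie algebra isomorphism $B_w$. In particular, $B_w$ depends only on $p$ and $\varphi$. Applying Proposition~\ref{prop:group} at each point of a trajectory, we conclude that every local lift satisfies
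\begin{equation}\label{eq:flows}
\Phi\big(\exp(t\rho(\alpha))(w)\big)=\exp(t\rho(B_p\alpha))(\Phi(w)),\qquad\alpha\in\g_p,\quad w\in\mu^{-1}(p),
\end{equation}
as long as the left-hand side is defined.

It remains to prove continuity. Let $\alpha_k\in\g_{p_k}$ converge to $\alpha\in\g_p$, and choose $w_k\to w$ over $p_k$. Fix coordinates $q'^i$ near $p'$, and let $e(\tilde w,\beta)$ be the image of $\tilde w\in W'$ under the time-one flow of $\sum\beta_i\,q'^i\circ\mu'$. For some $c>0$, the map $\beta\mapsto e(w',\beta)$ is injective on $\{|\beta|\le c\}$. With $\beta_k=B_{p_k}\alpha_k$, equation \eqref{eq:flows} reads
\[
\Phi\big(\exp(t\rho(\alpha_k))(w_k)\big)=e(\Phi(w_k),t\beta_k),\qquad|t|\le t_0 .
\]
Suppose that $|\beta_k|\to\infty$ along a subsequence, and take $t=c/|\beta_k|$. The left-hand side tends to $w'$, while the right-hand side stays away from $w'$. This contradiction shows that $(\beta_k)$ is bounded. Any limit $\beta$ of a subsequence satisfies $e(w',t\beta)=e(w',tB_p\alpha)$ for small $t$, so $\beta=B_p\alpha$. The same argument applies to $\varphi^{-1}$. \qed

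\begin{example}
On $\mathfrak{su}(2)^*\cong\R^3$, let $\varphi(q)=|q|\,\psi(q/|q|)$, where $\psi$ is an area- and orientation-preserving diffeomorphism of $S^2$. This map is a Poisson diffeomorphism away from the origin. It is also a Poisson homeomorphism, since $\psi$ can be isotoped to the identity through such maps on arbitrarily small spheres. A homogeneous map of degree one that is differentiable at $0$ is linear. So $\varphi$ is liftable at the origin only if $\psi$ is a rotation.
\end{example}

\section{Regular Poisson manifolds}\label{sec:regular}

\subsection{The transverse part}

A locally liftable homeomorphism of regular Poisson manifolds maps plaques to plaques, so it has the form \eqref{eq:split} in split coordinates. By Theorem~\ref{thm:main1}, $h$ is differentiable everywhere, with continuous and invertible derivative. Hence $h$ is a $C^1$-diffeomorphism.

\begin{proof}[Proof of Corollary~\ref{cor:zero}]
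We have just seen that (1) implies (3), and (2) trivially implies (1). A $C^1$-diffeomorphism is a $C^1$-limit of smooth diffeomorphisms. Their cotangent lifts are symplectic and converge to its cotangent lift, uniformly on compact sets. So (3) implies (2).
\end{proof}

\begin{corollary}\label{cor:affine}
Let $W\to M$ and $W'\to M'$ be Lagrangian torus fibrations, and let $\Phi\colon W\to W'$ be a local symplectic homeomorphism mapping fibres onto fibres. The induced map $\varphi\colon M\to M'$ is an isomorphism of integral affine manifolds. In particular, it is smooth.
\end{corollary}

\begin{proof}
The fibrations are realizations of the zero Poisson structures, so $\varphi$ is a $C^1$-diffeomorphism. By \eqref{eq:flows}, $(\d\varphi^{-1})^*$ maps the period lattices onto each other. In action coordinates, $\d\varphi$ is then a continuous function with values in $GL(d,\mathbb{Z})$, so it is locally constant.
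\end{proof}

\subsection{Proof of Theorem~\ref{thm:main2}}

By the Carath\'eodory--Jacobi--Lie theorem, the pullbacks of the split coordinates to any realization extend to local Darboux coordinates $(x,y,\tilde v,\zeta,z)$, with $\zeta$ conjugate to $z$. The remaining coordinates $\tilde v$ may be absent.

\medskip
\textbf{Sufficiency.} On the realizations without $\tilde v$, define
\[
\Phi(x,y,\zeta,z)=\Big(\psi_z(x,y),\ \d h(z)^{-T}\big(\zeta+\partial_zS(x,y',z)\big),\ h(z)\Big),
\]
where $(x',y')=\psi_z(x,y)$. This is a homeomorphism onto an open set, and it covers $\varphi$. When $S$ and $h$ are smooth, it is the symplectic map with generating function $S(x,y',z)-\langle h(z),\zeta'\rangle$. In general, mollify $S$ and $h$. Their first derivatives converge uniformly, and so do the second derivatives of $S$ in $(x,y')$. As $\partial_x\partial_{y'}S$ and $\d h$ are invertible, the mollified functions generate symplectic embeddings of a fixed neighborhood. These converge uniformly to $\Phi$.

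\medskip
\textbf{Necessity.} Let $\Phi$ be a local lift. We know that $h$ is a $C^1$-diffeomorphism. Composing $\Phi$ with the cotangent lift of $h^{-1}$ in the variables $(\zeta',z')$, we may assume that $h$ is the identity. We claim that
\[
\Delta(a,b_1,b_2,z)=S(a,b_1,z)-S(a,b_2,z)
\]
has partial derivatives in $z$ that are continuous in all variables.

Fix $a$ and $z_0$ near the given point, a vector $e\in\R^d$, and a sequence $0\ne\delta_k\to0$. The image of $\{x=a\}$ under $\psi_z$ is the graph $\{x'=\partial_{y'}S(a,y',z)\}$. Let $\Theta$ be the map
\[
(x',y',\tilde v',\zeta',z')\longmapsto\Phi^{-1}\big(x'+\partial_{y'}S(a,y',z_0),\,y',\,\tilde v',\,\zeta',\,z'+z_0\big).
\]
It is a uniform limit of symplectic embeddings, as one sees by mollifying $S(a,\cdot,z_0)$. Choose a small product torus $T$ in the $\tilde v'$-space, independent of $a$ and $z_0$. Let $Z$ be the set where $x'=0$, $z'=0$, $\tilde v'\in T$, and $(y',\zeta')$ lies in a small closed ball. As in Section~\ref{sec:diff}, regard a neighborhood $\cR$ of $Z$ as an open subset of the cotangent bundle of a torus. The base coordinates include $y'$ and $\zeta'$, with momenta $-x'$ and $z'$. Note that $\Theta(Z)\subset\{x=a,\ z=z_0\}$.

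Apply Lemma~\ref{lem:HJ} to the constant sequence $F=\chi\,\langle e,\zeta\rangle$, where $\chi$ is supported in $\Theta(\cR)$ and equals $1$ near $\Theta(Z)$. Near $\Theta(Z)$, the map $\phi_F^{\delta_k}$ translates $z$ by $\delta_ke$ and fixes the other coordinates. So over a smaller ball, for large $k$, the set $\Lambda_k$ lies in
\[
\big\{x'=\partial_{y'}S(a,y',z_0+\delta_ke)-\partial_{y'}S(a,y',z_0)\big\}.
\]
Choose $\cN_k$ so that, over the smaller ball, this equation holds on $\cN_k$ with an error less than $\delta_k^2$. There we have, almost everywhere,
\[
\partial_{y'}\sigma_k=-\partial_{y'}\big(S(a,y',z_0+\delta_ke)-S(a,y',z_0)\big)+O(\delta_k^2).
\]
Integrate from $y'=b_2$ to $y'=b_1$, divide by $\delta_k$, and use that $\sigma_k/\delta_k\to F\circ\Theta$. For a fixed $t\in T$, this gives
\[
\lim_k\frac{\Delta(a,b_1,b_2,z_0+\delta_ke)-\Delta(a,b_1,b_2,z_0)}{\delta_k}
=\big\langle e,\ \zeta\circ\Theta(0,b_2,t,0,0)-\zeta\circ\Theta(0,b_1,t,0,0)\big\rangle .
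\]
The right-hand side is independent of $(\delta_k)$ and continuous in $(a,b_1,b_2,z_0)$. The claim follows.

The same argument applies to $\varphi^{-1}$, since $\psi_z^{-1}(\{y'=y_0'\})$ is the graph $\{y=\partial_xS(x,y_0',z)\}$. It shows that $S(x,y_0',z)-S(x_0,y_0',z)$ has continuous partial derivatives in $z$. By our normalization,
\[
S(x,y',z)=\Delta(x,y',y_0',z)+\big(S(x,y_0',z)-S(x_0,y_0',z)\big).
\]
Hence $\partial_zS$ exists and is continuous. The other partial derivatives of $S$ are continuous by assumption, so $S$ is $C^1$. \qed

\begin{example}
For a continuous function $f$, the map $(x,y,z)\mapsto(x+f(z),y,z)$ is a Poisson homeomorphism of $(\R^3,\partial_x\wedge\partial_y)$ that induces the identity on the leaf space. Here $\partial_{y'}S=x+f(z)$, so it is locally liftable if and only if $f$ is $C^1$. Thus the conclusion of Theorem~\ref{thm:main1} alone does not imply liftability.
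\end{example}

\section{Integration of liftable homeomorphisms}\label{sec:groupoid}

We recall some facts from \cite{CF03,CF04}, see also \cite{CFM}. The groupoid $\Sigma(M)$ is the space of cotangent paths modulo cotangent homotopy, with the quotient of the $C^1$ topology. A cotangent homotopy is a Lie algebroid morphism $T[0,1]^2\to T^*M$ whose restrictions to two opposite sides vanish. Smooth homotopies with fixed endpoints in a leaf of $\cO$ define cotangent homotopies. Conversely, the restriction of a cotangent homotopy to a small square develops to a map from that square into a leaf of $\cO$.

The \textbf{monodromy group} at $p$ consists of the central elements $\alpha\in\g_p$ whose constant path is cotangent homotopic to zero. By \cite[Theorem 4.1]{CF03} and \cite{CF04}, $M$ is integrable if and only if no sequence of nonzero monodromy elements converges in $T^*M$ to a point of the zero section. In that case the target map of $\Sigma(M)$ is a realization, and the development of $a$ starting at $g$ ends at $[a]\,g$. The manifold $\Sigma(M)$ need not be Hausdorff, but we only use its charts and its source fibres, which are.

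\begin{proof}[Proof of Theorem~\ref{thm:main3}]
\textbf{Construction of $\Sigma(\varphi)$.}
Suppose that a cotangent path $a$ has a development $c$ in the domain of a local lift $\Phi$. Then $\Phi\circ c$ is a continuous path in a leaf of $\cO'$. Within that leaf, it is homotopic with fixed endpoints to a smooth path, which is the development of a cotangent path $a'$. The class $[a']$ does not depend on the smooth path chosen.

It does not depend on $\Phi$ or $c$ either. Let $c_1,c_2$ be developments of $a$ in the domains of $\Phi_1,\Phi_2$. Then $(c_1,c_2)$ lies in a characteristic leaf of $W_1\times_MW_2$. By Lemma~\ref{lem:pair}, $(\Phi_1\circ c_1,\Phi_2\circ c_2)$ lies in a characteristic leaf of $W_1'\times_{M'}W_2'$. Deform it to a smooth path in that leaf, keeping the endpoints fixed. The two components of this smooth path are developments of the same cotangent path, which therefore serves as $a'$ for both choices.

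The assignment $a\mapsto[a']$ is compatible with concatenation. It thus extends to all cotangent paths by subdivision. Given a cotangent homotopy, cut its domain into small squares, each of which develops in the domain of a local lift. The boundary of each square is null-homotopic in its leaf, and so is its image. Hence homotopic paths give the same class. We obtain a groupoid morphism $\Sigma(\varphi)$ covering $\varphi$, with inverse $\Sigma(\varphi^{-1})$.

For cotangent paths near a given one, we can use the same subdivision and the same lifts, with starting points taken on continuous local sections of the realizations. If the subdivision is fine enough, each piece of $a'$ can be obtained from a straight segment in a foliation box, suitably reparametrized. These segments depend continuously on their endpoints, and hence on $a$. So $\Sigma(\varphi)$ is continuous, and the same holds for its inverse.

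\smallskip
\textbf{Item 1.} By \eqref{eq:flows}, $\Sigma(\varphi)$ sends the class of the constant path $\alpha\in\g_p$ to that of the constant path $B_p\alpha$. Since $B_p$ also preserves centres, it identifies the monodromy groups at $p$ and $\varphi(p)$. By Theorem~\ref{thm:main1}, the maps $B_p$ form a homeomorphism of the isotropy bundles. The integrability criterion therefore holds for $M$ if and only if it holds for $M'$.

\smallskip
\textbf{Item 2.} Write $g_1=[a]$, and develop $a$ in $\Sigma(M)$ from $g_2$ to $g_1g_2$. The restrictions of $\Phi$ to small charts are local lifts, and we may use them to compute $\Sigma(\varphi)[a]$. The resulting cotangent path has a development from $\Phi(g_2)$ to $\Phi(g_1g_2)$. This is the required identity.
\end{proof}

\begin{example}\label{ex:integrability}
Let $\omega_0$ be an area form of total area $1$ on $S^2$. For a positive function $A$ on $(-1,1)$, let $M_A$ be $S^2\times(-1,1)$ with the symplectic form $A(z)\omega_0$ on the leaf at height $z$. Its monodromy group at that height is generated by $\frac{\d A}{\d z}\,\d z$, see \cite{CF04}. So $M_{2+z}$ is integrable, while $M_{2+z^3}$ is not. Consider the map
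\[
M_{2+z}\longrightarrow M_{2+z^3},\qquad(q,z)\longmapsto(q,\sqrt[3]{z}).
\]
If $\omega_0=\d x\wedge\d y$ locally, then in the split coordinates $(x,A(z)y,z)$ on both sides this map only reparametrizes $z$. It is therefore a local Poisson homeomorphism. The hypothesis of local liftability in Theorem~\ref{thm:main3} cannot be replaced by that of being a local Poisson homeomorphism.
\end{example}

\end{document}
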